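\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zpin}{\mathcal{Z}^{\mathrm{pin}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimal disk free of Fisher zeros in the Ising model}
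\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fisher zeros of the zero-field Ising model on graphs of maximum degree $\Delta$. Liu, Sinclair and Srivastava showed that these zeros avoid some complex neighborhood of the correlation decay interval $B=(\frac{\Delta-2}{\Delta},\frac{\Delta}{\Delta-2})$. Our main result is that they avoid the entire closed disk with diameter $B$, that is, the disk $|\frac{\beta-1}{\beta+1}|\le\frac1{\Delta-1}$. This radius is optimal for every $\Delta\ge3$; Patel, Regts and Stam had obtained it up to a factor $1-o_\Delta(1)$. More generally, the partition function with arbitrary complex couplings is non-zero whenever the associated non-backtracking matrix has spectral radius less than one. We also show that the disk theorem fails if vertices may be pinned, and we determine what replaces it near the ends of $B$: the zero-free region then has a corner of angle exactly $2\pi/3$.
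\end{abstract}

\section{Introduction}

The Ising model on a graph $G=(V,E)$ weights each configuration $\sigma:V\to\{+,-\}$ according to the size of the cut that it defines. Its \emph{partition function} is the polynomial
\[
Z_G(\beta):=\sum_{\sigma:V\to\{+,-\}}\beta^{|\{uv\in E\,:\,\sigma(u)\ne\sigma(v)\}|}
\]
in the \emph{interaction parameter} $\beta$. The model is ferromagnetic for $0<\beta<1$ and anti-ferromagnetic for $\beta>1$. If some vertices are \emph{pinned} to given spins, the sum runs only over configurations that agree with the pinning. Throughout, graphs are finite and loopless, may have parallel edges, and have no pinned vertices unless we say so. We fix an integer $\Delta\ge3$ and write $d=\Delta-1$.

\paragraph{Zeros and the uniqueness threshold.}
The complex roots of $Z_G$ are called \emph{Fisher zeros}~\cite{Fisher65}. A region that contains none of them, uniformly over a class of graphs, is a region in which the free energy is analytic, and often one in which $Z_G$ can be approximated efficiently~\cite{Barvinok,PatelRegts}. For graphs of maximum degree $\Delta$, the natural real interval to consider is the one on which correlations decay on the $\Delta$-regular tree.

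\begin{definition}[\textbf{Correlation decay interval and disk}]
Let $B:=\bigl(\frac{\Delta-2}{\Delta},\frac{\Delta}{\Delta-2}\bigr)$, and let
\[
D:=\Bigl\{\beta\in\C:\Bigl|\frac{1-\beta}{1+\beta}\Bigr|\le\frac1{\Delta-1}\Bigr\}
\]
be the closed disk with diameter $B$. We write $\cZ$ for the closure of the set of all Fisher zeros of graphs of maximum degree at most $\Delta$, and $\Zpin$ for the corresponding set when pinned vertices are allowed.
\end{definition}

Liu, Sinclair and Srivastava~\cite{LSS} proved that every $\beta\in B$ has a neighborhood of some radius $\delta>0$ that contains no zeros, with or without pinned vertices. Their argument gives no explicit value of $\delta$. Our main theorem gives the optimal value in the absence of pinning.

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$.
\begin{enumerate}[(a)]
\item $Z_G(\beta)\ne0$ for every $\beta\in D$ and every graph $G$ of maximum degree at most $\Delta$.
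\item Both endpoints of $B$ are limits of Fisher zeros of simple $\Delta$-regular graphs.
\end{enumerate}
Consequently $\dist(\beta,\cZ)=\dist(\beta,\partial B)$ for every $\beta\in B$.
\end{theorem}

Part~(a) is a special case of a criterion that does not mention degrees. For $F\subseteq E$, let $\partial F$ be the set of vertices of odd degree in $F$. Given complex edge weights $x=(x_e)$, put $x^F=\prod_{e\in F}x_e$ and
\[
\cE_G(x):=\sum_{F\subseteq E:\ \partial F=\emptyset}x^F=2^{-|V|}\sum_{\sigma\in\{\pm1\}^V}\ \prod_{e=uv\in E}(1+x_e\sigma_u\sigma_v).
\]
Up to normalization, this is the Ising partition function with a separate coupling on each edge. In particular,
\begin{equation}\label{eq:vdw}
Z_G(\beta)=2^{|V|}\Bigl(\frac{1+\beta}{2}\Bigr)^{|E|}\cE_G(x)\qquad\text{when all }x_e\text{ equal }x=\frac{1-\beta}{1+\beta}.
\end{equation}
An \emph{arc} is an edge together with a direction. An arc $b$ is a \emph{successor} of an arc $a$ if it starts where $a$ ends and is not the reversal $\bar a$ of $a$. Given edge weights $w_e\ge0$, the \emph{non-backtracking matrix} $M$ is indexed by arcs, with $M_{ab}=w_b$ if $b$ is a successor of $a$ and $M_{ab}=0$ otherwise. We write $\rho(M)$ for its spectral radius.

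\begin{theorem}\label{thm:nb}
Let $G$ be any graph with edge weights $w_e\ge0$. Suppose that $\rho(M)<1$, or that $\rho(M)=1$ and $M$ is irreducible. Then $\cE_G(x)\ne0$ whenever $|x_e|\le w_e$ for all $e\in E$.
\end{theorem}

It is natural to ask whether Theorem~\ref{thm:main}, like the theorem of Ref.~\citenum{LSS}, survives pinning. It does not, and we can say exactly how it fails near the ends of $B$. For $0<\gamma\le\frac{\pi}{2d}$, let $L_\gamma$ be the set of all $e^{\ell+i\phi}$ with $\ell\in\R$, $|\phi|\le\gamma$ and
\begin{equation}\label{eq:lens}
|\sinh\ell|\,\sin(d\gamma)\cos\gamma-\cosh\ell\,\cos(d\gamma)\sin\gamma\ \le\ \sqrt{\sin^2\gamma-\sin^2\phi}.
\end{equation}

\begin{theorem}\label{thm:pin}
Let $\Delta\ge3$.
\begin{enumerate}[(a)]
\item $Z_G(\beta)\ne0$ for every $\beta\in\bigcup_\gamma L_\gamma$ and every graph $G$ of maximum degree at most $\Delta$ with any number of pinned vertices. This union contains a neighborhood of $B$.
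\item Let $b$ be an endpoint of $B$, let $\omega=\operatorname{sign}(1-b)$ be the direction that points from $b$ into $B$, and let $\Gamma=\{0\}\cup\{z:|\arg z|\ge\pi/3\}$. Then for every $z\in\C$,
\[
\lim_{r\downarrow0}\frac{\dist(b+\omega rz,\ \Zpin)}{r}=\dist(z,\Gamma).
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
{\bf(1)} Taking $z=1$ in Theorem~\ref{thm:pin}(b) shows that the best radius in the theorem of Ref.~\citenum{LSS}, with pinning allowed, is
\[
\delta=\Bigl(\frac{\sqrt3}{2}+o(1)\Bigr)\dist(\beta,\partial B)\qquad\text{as }\beta\to\partial B.
\]
Taking $\pi/3<\arg z<\pi/2$ shows that, for every $\Delta\ge3$, pinned graphs have zeros in the interior of $D$.

\smallskip\noindent{\bf(2)} The threshold $1$ in Theorem~\ref{thm:nb} cannot be raised, by Theorem~\ref{thm:main}(b). Irreducibility cannot be dropped at the threshold: a cycle with $|x_e|=1$ and $\prod_ex_e=-1$ has $\rho(M)=1$ and $\cE_G(x)=0$.
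\end{remarks}

\paragraph{Discussion.}
Two zero-free disks of the form $|\frac{1-\beta}{1+\beta}|\le r$ were previously the largest known. Galanis, Goldberg and Herrera-Poyatos~\cite{GGH} obtained $r=\tan\frac{\pi}{4d}$ by way of Weitz's recurrence. Patel, Regts and Stam~\cite{PRS} obtained $r=\frac1d\bigl(1-\frac1{\sqrt{2d}}\bigr)^2$, which is better for large $\Delta$, and also $r=(1-\eps)/d$ for graphs of sufficiently large girth. Both radii are smaller than $1/d$ for every $\Delta$. The work of Ref.~\citenum{PRS} is the closest to ours, and like it we view $\cE_G$ as a polymer partition function. Part~(b) of Theorem~\ref{thm:main} is essentially known (an argument is sketched in Ref.~\citenum{BHLLR}); we give a short proof in Appendix~\ref{app:endpoints}.

The non-backtracking matrix has a long association with the Ising model. For planar graphs, non-vanishing under the condition $\rho(M)<1$ follows from the Kac--Ward determinant formula (see Ref.~\citenum{KLM}). For general graphs with \emph{positive} weights, Saade, Krzakala and Zdeborov\'a~\cite{SKZ}, following Fisher~\cite{Fisher67}, used the same condition to bound the partition function and the correlations from above. Very recently, Miao~\cite{Miao} gave a near-linear time sampler for the ferromagnetic model at the uniqueness threshold, using even subgraphs, a reduction to degree three and the non-backtracking matrix. For complex weights the difficulty is to bound $|\cE_G|$ from below.

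With pinning, the disk of Ref.~\citenum{GGH} is exactly our set $L_{\pi/(2d)}$. Barvinok and Barvinok~\cite{BB} found a zero-free region by controlling arguments of ratios, as we do in Theorem~\ref{thm:pin}(a). Their theorem also allows external fields, but their region narrows quadratically and stops short of the ends of $B$. We do not determine $\cZ$ or $\Zpin$ completely. In particular, we leave open how far the zero-free region extends past the non-real boundary points of $D$.

As explained in Ref.~\citenum{PRS}, the interpolation method of Barvinok~\cite{Barvinok}, in the form given by Patel and Regts~\cite{PatelRegts}, turns a zero-free disk for $\cE_G$ into an algorithm. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}
Fix $\Delta\ge3$ and an algebraic number $\beta$ in the interior of $D$. There is a deterministic algorithm that, given $\eps\in(0,1)$ and a simple $n$-vertex graph $G$ of maximum degree at most $\Delta$, runs in time $(n/\eps)^{O(1)}$ and returns $\hat Z$ with $|\hat Z-Z_G(\beta)|\le\eps|Z_G(\beta)|$.
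\end{corollary}

\section{Outline of proof}\label{sec:outline}

Fix a graph $G$ with edge weights $w_e\ge0$. A walk is \emph{non-backtracking} if each of its arcs is a successor of the previous one. Its weight is the product of the weights of its arcs. For $u,v\in S\subseteq V$, let $N_S(u,v)$ be the total weight of the non-backtracking walks from $u$ to $v$ in the induced subgraph $G[S]$, including the empty walk if $u=v$. This quantity is symmetric in $u$ and $v$, and it is finite if $\rho(M)<1$. We also put
\[
\cE_G^{uv}(x):=\sum_{F\subseteq E:\ \partial F=\{u,v\}}x^F\qquad(u\ne v),
\]
so that $\cE_G^{uv}/\cE_G$ is the correlation of the spins at $u$ and $v$. Our main technical result extends the classical bound on correlations to complex couplings.

\begin{theorem}\label{thm:tech}
Suppose that $\rho(M)<1$ and $|x_e|\le w_e$ for all $e$. Then $\cE_G(x)\ne0$, and for all distinct $u,v\in V$,
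\[
\bigl|\cE_G^{uv}(x)/\cE_G(x)\bigr|\le N_V(u,v).
\]
\end{theorem}

The proof removes one vertex $u$ at a time. Connected even subgraphs through $u$ then appear in two places: in the numerator of a correlation, and in the geometric series for the reciprocal of its denominator. An Euler tour turns each such subgraph into a list of excursions from $u$, so both contributions can be counted by walks. However, concatenating the lists loses track of where one subgraph ends and the next begins, and paying for that information would shrink the disk.

The key observation is that the information can be stored for free, because an excursion can be traversed in either of two directions. The non-backtracking constraint sometimes forces the direction, but this happens only at the end of a subgraph, where the forced step itself marks the end. We make this precise in Section~\ref{sec:encoding}, after recalling the facts about polymers that we need in Section~\ref{sec:prelim}. Theorem~\ref{thm:tech} is proved in Section~\ref{sec:techproof}.

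Theorem~\ref{thm:pin} is proved independently. In Section~\ref{sec:sector} we find sectors that are invariant under Weitz's recurrence. In Section~\ref{sec:corner} we show that, near an endpoint of $B$, the recurrence is governed by the differential equation $y'=\zeta y-y^3$, and that zeros appear when this equation has no invariant horizontal strip.

We end this section by deducing Theorems~\ref{thm:nb} and~\ref{thm:main}(a) from Theorem~\ref{thm:tech}.

\begin{proof}[Proof of Theorem~\ref{thm:nb}]
Only the case where $M$ is irreducible with $\rho(M)=1$ remains. By Perron--Frobenius theory, every proper principal submatrix of $M$ then has spectral radius less than $1$. Choose an edge $e=uv$. Theorem~\ref{thm:tech} applies to $G-e$, and
\[
\cE_G(x)=\cE_{G-e}(x)+x_e\,\cE_{G-e}^{uv}(x).
\]
It therefore suffices to show that $q<1$, where $q$ is $w_e$ times the total weight of the non-backtracking walks from $u$ to $v$ in $G-e$.

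Let $a$ be the arc along $e$ from $v$ to $u$, and obtain $M'$ from $M$ by deleting the row and column of $\bar a$. Then $q$ is the total weight of the first returns from $a$ to $a$ under $M'$. Hence $\sum_{j\ge0}q^j=\sum_{n\ge0}(M'^{\,n})_{aa}$, which is finite because $\rho(M')<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By eq.~\eqref{eq:vdw}, it suffices to show that $\cE_G(x)\ne0$ whenever all $|x_e|\le1/d$. We may assume that $G$ is $\Delta$-regular: add a second copy of $G$, join each vertex $v$ to its copy by $\Delta-\deg v$ edges, and set $x_e=0$ on all new edges. Since $\cE_G$ is multiplicative over components, we may also assume that $G$ is connected.

Take $w_e=1/d$ for all $e$. Every arc has $d$ successors, so $\rho(M)=1$. To see that $M$ is irreducible, let $A$ be a non-empty set of arcs that is closed under taking successors. Every arc also has exactly $d$ predecessors, so double counting shows that $A$ is closed under taking predecessors. If some arc into a vertex $v$ lies in $A$, then so do at least $d\ge2$ arcs out of $v$. Every arc into $v$ precedes one of these, so $A$ contains all arcs into $v$, and hence all arcs out of $v$. By connectivity, $A$ contains every arc. Now Theorem~\ref{thm:nb} applies.
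\end{proof}

\section{Preliminaries}\label{sec:prelim}

A \emph{polymer} is a connected subgraph $H$ of $G$ that has at least one edge and all of whose degrees are even. We write $w^H$, $x^H$ and $\partial H$ for $w^{E(H)}$, $x^{E(H)}$ and $\partial E(H)$. Given complex polymer weights $z_H$ and a set $S\subseteq V$, let $\Xi_S$ be the sum of $\prod_Hz_H$ over all collections of vertex-disjoint polymers in $G[S]$. Distinguishing whether a vertex $u\in S$ is covered gives
\begin{equation}\label{eq:rec}
\Xi_S=\Xi_{S-u}+\sum_{H\subseteq G[S]:\ u\in V(H)}z_H\,\Xi_{S\setminus V(H)}.
\end{equation}
For the weights $z_H=x^H$ we have $\Xi_S=\cE_{G[S]}(x)$. We write $Q_S$ for the value of $\Xi_S$ at the weights $z_H=-w^H$, and when $Q_S\neq0$ we put
\[
r_S(A):=Q_{S\setminus A}/Q_S\qquad(A\subseteq S).
\]
The following lemma says that these negative weights are the worst case. It is due to Shearer~\cite{Shearer} and to Scott and Sokal~\cite{ScottSokal}; we include the short proof.

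\begin{lemma}\label{lem:shearer}
Suppose that $Q_T>0$ for all $T\subseteq S$.
\begin{enumerate}[(a)]
\item If $|z_H|\le w^H$ for all $H$, then $\Xi_T\ne0$ and $|\Xi_{T\setminus A}/\Xi_T|\le r_T(A)$ for all $A\subseteq T\subseteq S$.
\item $r_S(A\cup A')\le r_S(A)\,r_S(A')$ for all $A,A'\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a) we use induction on $|T|$; the empty set is trivial. For $u\in T$, eq.~\eqref{eq:rec} and the induction hypothesis for $T-u$ give
\[
\Bigl|\frac{\Xi_T}{\Xi_{T-u}}\Bigr|\ge1-\sum_{H\subseteq G[T]:\ u\in V(H)}w^H\,r_{T-u}(V(H)-u)=\frac{Q_T}{Q_{T-u}}>0.
\]
This shows that $\Xi_T\ne0$ and proves the bound for $A=\{u\}$. For a general $A\ni u$, multiply this bound by the one for $A-u\subseteq T-u$.

For~(b), take $z_H=-w^H$ if $H$ avoids $A$, and $z_H=0$ otherwise. Then $\Xi_T=Q_{T\setminus A}$ for all $T\subseteq S$, so part~(a) gives $Q_{S\setminus(A\cup A')}/Q_{S\setminus A}\le r_S(A')$. Multiply by $r_S(A)$.
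\end{proof}

\section{Encoding matchings by non-backtracking words}\label{sec:encoding}

Let $I$ be a finite set, and let a weight $K_{fg}=K_{gf}\ge0$ be given for all distinct $f,g\in I$. In our application, $I$ will be the set of edges at a vertex, and $K_{fg}$ the weight of the excursions that leave by $f$ and return by $g$.

A \emph{matching} is a set of disjoint two-element subsets of $I$. A \emph{word} is a sequence $(f_1,g_1),\dots,(f_n,g_n)$ of ordered pairs of distinct elements of $I$ such that $g_i\ne f_{i+1}$ for all $i<n$. Matchings and words may be empty, and the weight of either is the product of the weights of its pairs. For $b\in I$, let $P_b$ be the total weight of the matchings that do not cover $b$, and let $Y_b\in[1,\infty]$ be the total weight of the words that are empty or have $g_n\ne b$. We extend these definitions to a dummy symbol $b=*\notin I$, so that $P:=P_*$ counts all matchings and $Y_*$ counts all words.

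\begin{lemma}\label{lem:encode}
For every $b\in I\cup\{*\}$ we have $P_b\sum_{k\ge0}(P-1)^k\le Y_b$. In particular, if $Y_*<\infty$, then $P<2$ and $P_b/(2-P)\le Y_b$ for all $b\in I\cup\{*\}$.
\end{lemma}

\begin{proof}
The left-hand side is the total weight of the tuples $(\mu_1,\dots,\mu_k,\mu_{k+1})$, $k\ge0$, in which $\mu_1,\dots,\mu_k$ are non-empty matchings and $\mu_{k+1}$ is a possibly empty matching that does not cover $b$. We construct a weight-preserving injection from these tuples to the words counted by $Y_b$.

Fix a linear order on $I$. List the pairs of each matching in lexicographic order, and concatenate the lists to get a sequence $p_1,\dots,p_n$ of unordered pairs. Call the last pair of each of $\mu_1,\dots,\mu_k$ \emph{terminal}. The tuple is determined by this sequence together with its set of terminal positions.

Put $f_{n+1}=b$, and orient $p_i$ as $(f_i,g_i)$ for $i=n,n-1,\dots,1$ by the following rule.
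\begin{itemize}
\item If $f_{i+1}\in p_i$, take $f_i=f_{i+1}$.
\item If $f_{i+1}\notin p_i$, take $f_i<g_i$ when $p_i$ is terminal, and $f_i>g_i$ when it is not.
\end{itemize}
In both cases $g_i\ne f_{i+1}$. The result is therefore a word counted by $Y_b$, and it has the same weight as the tuple.

The first case occurs only when $p_i$ is terminal. Indeed, if $p_i$ is not terminal, then either $p_{i+1}$ belongs to the same matching and is disjoint from $p_i$, or $i=n$ and $p_i\in\mu_{k+1}$, so that $b\notin p_i$. It follows that $p_i$ is terminal if and only if $f_i=f_{i+1}$ or $f_i<g_i$. Thus the word determines the tuple.

The last assertion follows by taking $b=*$ and noting that $P\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:techproof}

For $u,v\in S\subseteq V$, let $\cH_S(u,v)$ be the set of connected subgraphs $H$ of $G[S]$ that contain $u$ and $v$ and satisfy $\partial H=\{u\}\mathbin{\triangle}\{v\}$. Thus $\cH_S(u,u)$ consists of the single vertex $u$ and the polymers in $G[S]$ through $u$.

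\begin{proposition}\label{prop:key}
Suppose that $\rho(M)<1$. Then for every $S\subseteq V$ we have $Q_S>0$, and
\begin{equation}\label{eq:key}
\sum_{H\in\cH_S(u,v)}w^H\,r_S(V(H))\le N_S(u,v)\qquad\text{for all }u,v\in S.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|S|$, starting from $Q_\emptyset=1$. Fix $u\in S$ and put $S'=S-u$. Let $I$ be the set of edges of $G[S]$ at $u$, and for $f\in I$ let $f'\in S'$ be the other endpoint of $f$. We use the notation of Section~\ref{sec:encoding} with
\[
K_{fg}:=w_f\,w_g\,N_{S'}(f',g').
\]

\emph{Walks.} The weight $K_{fg}$ counts the non-backtracking walks that leave $u$ by $f$, stay in $S'$, and then return to $u$ by $g\ne f$. A concatenation of such excursions is non-backtracking exactly when the pairs $(f_i,g_i)$ form a word. It can be continued along an edge $b\in I$ when this word is counted by $Y_b$. Since a walk determines its decomposition into excursions, we get
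\begin{equation}\label{eq:walks}
Y_*\le N_S(u,u),\qquad\sum_{b\in I}Y_b\,w_b\,N_{S'}(b',v)\le N_S(u,v)\quad(v\in S').
\end{equation}
In particular $Y_*<\infty$, so Lemma~\ref{lem:encode} gives $P<2$ and $P_b/(2-P)\le Y_b$.

\emph{Subgraphs.} For $v\in S$, put
\[
s(v):=\sum_{H\in\cH_S(u,v)}w^H\,r_{S'}(V(H)-u).
\]
For each $H\in\cH_S(u,v)$, choose an Euler trail of $H$ from $u$ to $v$, and cut it at its visits to $u$. The $i$th excursion consists of two edges $f_i,g_i\in I$ and a trail in $G[S']$, possibly of length zero. This trail forms a subgraph $H_i\in\cH_{S'}(f_i',g_i')$. The pairs $\{f_i,g_i\}$ form a matching. If $v\ne u$, there is also a final segment, which consists of an edge $b\in I$ not covered by the matching and a subgraph $H_0\in\cH_{S'}(b',v)$.

The graph $H$ is the edge-disjoint union of these pieces. So the pieces determine $H$, and their weights multiply to $w^H$. The subgraphs $H_i$ may share vertices, but their vertex sets have union $V(H)-u$. Lemma~\ref{lem:shearer}(b), which applies to $S'$ by induction, therefore gives
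\[
r_{S'}(V(H)-u)\le\prod_ir_{S'}(V(H_i)).
\]
We now sum over all matchings, all $b$, and independently over all $H_i$. Using eq.~\eqref{eq:key} for $S'$, we obtain
\begin{equation}\label{eq:subgraphs}
s(u)\le P,\qquad s(v)\le\sum_{b\in I}P_b\,w_b\,N_{S'}(b',v)\quad(v\in S').
\end{equation}

\emph{Comparison.} The single vertex $u$ contributes $1$ to $s(u)$, so eq.~\eqref{eq:rec} gives
\[
Q_S/Q_{S'}=1-(s(u)-1)\ge2-P>0.
\]
Hence $Q_S>0$. The left-hand side of eq.~\eqref{eq:key} equals $s(v)\,Q_{S'}/Q_S$, and so it is at most $s(v)/(2-P)$. By eq.~\eqref{eq:subgraphs} and Lemma~\ref{lem:encode}, this is at most $Y_*$ if $v=u$, and at most $\sum_bY_bw_bN_{S'}(b',v)$ if $v\ne u$. In both cases eq.~\eqref{eq:walks} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Take $z_H=x^H$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:shearer}(a), $\cE_G(x)=\Xi_V\ne0$. If $\partial F=\{u,v\}$, then $u$ and $v$ lie in the same component of $F$, and all other components are even. Therefore
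\[
\Bigl|\frac{\cE_G^{uv}(x)}{\cE_G(x)}\Bigr|=\Bigl|\sum_{H\in\cH_V(u,v)}x^H\,\frac{\Xi_{V\setminus V(H)}}{\Xi_V}\Bigr|\le\sum_{H\in\cH_V(u,v)}w^H\,r_V(V(H))\le N_V(u,v).\qedhere
\]
\end{proof}

\section{Invariant sectors for pinned graphs}\label{sec:sector}

For an unpinned vertex $v$ of $G$, let $Z^\pm_{G,v}$ be the partition functions obtained by pinning $v$ to $\pm$, and let $R_{G,v}=Z^+_{G,v}/Z^-_{G,v}$. As in Ref.~\citenum{LSS}, we write $h_\beta(R)=\frac{\beta+R}{\beta R+1}$.

\begin{lemma}\label{lem:sector}
Let $\beta\in L_\gamma$, and let $R\ne0$ satisfy $|\arg R|\le d\gamma$. If $h_\beta(R)\notin\{0,\infty\}$, then $|\arg h_\beta(R)|\le\gamma$.
\end{lemma}

\begin{proof}
Write $\beta=e^{\ell+i\phi}$ and $R=te^{i\psi}$. Then $h_\beta(R)$ is a positive multiple of
\[
W:=e^{-\ell}(\beta+R)(\bar\beta\bar R+1)=e^{i\phi}+t^2e^{-i\phi}+2t(\cosh\ell\cos\psi-i\sinh\ell\sin\psi).
\]
We have $|\phi|\le\gamma$, $|\psi|\le d\gamma\le\pi/2$, and $\sin(\gamma-\phi)\sin(\gamma+\phi)=\sin^2\gamma-\sin^2\phi$. The AM--GM inequality thus gives
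\begin{align*}
-\Im(e^{-i\gamma}W)&=\sin(\gamma-\phi)+t^2\sin(\gamma+\phi)+2t(\cosh\ell\cos\psi\sin\gamma+\sinh\ell\sin\psi\cos\gamma)\\
&\ge2t\Bigl(\sqrt{\sin^2\gamma-\sin^2\phi}+\cosh\ell\cos(d\gamma)\sin\gamma-|\sinh\ell|\sin(d\gamma)\cos\gamma\Bigr),
\end{align*}
which is non-negative by eq.~\eqref{eq:lens}. Changing the signs of $\phi$ and $\psi$ gives $\Im(e^{i\gamma}W)\ge0$. Together these two inequalities say that $|\arg W|\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}(a)]
Let $\beta\in L_\gamma$. We show by induction on the number of unpinned vertices that $Z_G(\beta)\ne0$, and that $|\arg R_{G,v}|\le k\gamma$ for each unpinned vertex $v$ of degree $k$. If all vertices are pinned, $Z_G(\beta)$ is a power of $\beta\ne0$.

For the inductive step we split $v$, following Weitz~\cite{Weitz}. Obtain $G^{(j)}$ by replacing $v$ with $k$ vertices of degree one, one on each of its edges, pinning the first $j$ of them to $+$ and the others to $-$. All $Z_{G^{(j)}}(\beta)$ are non-zero by induction, and
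\[
R_{G,v}=\prod_{j=1}^kZ_{G^{(j)}}(\beta)/Z_{G^{(j-1)}}(\beta).
\]
Let $G_j$ be $G^{(j)}$ with the $j$th new vertex deleted, and let $v_j$ be the neighbor of that vertex. If $v_j$ is pinned, the $j$th factor is $\beta^{\pm1}$. Otherwise it is $h_\beta(R_{G_j,v_j})$, and $v_j$ has degree at most $d$ in $G_j$. By induction and Lemma~\ref{lem:sector}, each factor has argument at most $\gamma$ in absolute value. So $|\arg R_{G,v}|\le k\gamma\le\Delta\gamma<\pi$. Hence $R_{G,v}\ne-1$, and $Z_G(\beta)\ne0$.

It remains to check that the sets $L_\gamma$ cover a neighborhood of $B$. Let $\ell_c=\log\frac{d+1}{d-1}$, so that $B=\{e^\ell:|\ell|<\ell_c\}$ and
\[
\sinh\ell_c=\frac{2d}{d^2-1},\qquad\cosh\ell_c=\frac{d^2+1}{d^2-1}.
\]
After division by $\sin\gamma$, condition~\eqref{eq:lens} reads
\begin{equation}\label{eq:lens2}
|\sinh\ell|\sin(d\gamma)\cot\gamma-\cosh\ell\cos(d\gamma)\le\sqrt{1-\sin^2\phi/\sin^2\gamma}.
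\end{equation}
As $\gamma\to0$, the left-hand side tends to $d|\sinh\ell|-\cosh\ell$. This is increasing in $|\ell|$ and equals $1$ at $\ell_c$. So each point of $B$ is interior to $L_\gamma$ for small $\gamma$.
\end{proof}

The next lemma is one half of Theorem~\ref{thm:pin}(b).

\begin{lemma}\label{lem:wedge}
Let $b$ and $\omega$ be as in Theorem~\ref{thm:pin}(b). For each $\theta_0<\pi/3$ there is $r_0>0$ such that $b+\omega re^{i\theta}\notin\Zpin$ whenever $0<r<r_0$ and $|\theta|<\theta_0$.
\end{lemma}

\begin{proof}
The logarithm is conformal at $b$. It therefore suffices to show, for each fixed $0<c<\sqrt3$ and all small $\delta>0$, that $e^{\ell+i\phi}\in\bigcup_\gamma L_\gamma$ whenever $|\ell|=\ell_c-\delta$ and $|\phi|\le c\delta$. Take $\gamma=\sqrt{3\delta/d}$, which exceeds $|\phi|$ for small $\delta$. By Taylor expansion, the left-hand side of eq.~\eqref{eq:lens2} is
\[
1-\delta\,(d\cosh\ell_c-\sinh\ell_c)+\gamma^2\Bigl(\frac{d^2}{2}\cosh\ell_c-\frac{d(d^2+2)}{6}\sinh\ell_c\Bigr)+O(\delta^2).
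\]
The two brackets equal $d$ and $d^2/6$, so this is $1-d\delta/2+O(\delta^2)$. The right-hand side is at least $1-c^2d\delta/6+O(\delta^2)$. Since $c^2<3$, the inequality holds for small $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pin}(b)}\label{sec:corner}

We now construct zeros outside the wedges of Lemma~\ref{lem:wedge}. The last step, which obtains zeros from a repelling fixed point by Montel's theorem, is standard in this area (see, e.g., Ref.~\citenum{PetersRegts}). Convex combinations of tree values also appear in the work of Bencs, Buys and Peters~\cite{BBP} on the hard core model in the limit of large degree. Here the degree is fixed, and convexity comes from rescaling near the critical point.

\subsection{The rescaled recurrence}

In this section a \emph{tree} is a rooted tree in which every vertex has at most $d$ children and some leaves may be pinned. A single vertex, pinned or not, is allowed. Let $Z_T^\pm$ be the contributions to $Z_T$ from the two spins of the root. The \emph{magnetization} $m_T=(Z_T^+-Z_T^-)/(Z_T^++Z_T^-)$ is a rational function of $x=\frac{1-\beta}{1+\beta}$. If the subtrees at the children of the root have magnetizations $m_j$, then
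\begin{equation}\label{eq:mag}
m_T=\frac{\prod_j(1+xm_j)-\prod_j(1-xm_j)}{\prod_j(1+xm_j)+\prod_j(1-xm_j)}=x\sum_jm_j+O\bigl(\max_j|m_j|^3\bigr).
\end{equation}
For $d$ identical subtrees with magnetization $m$, this equals $dxm-\frac13(d^3-d)x^3m^3+O(|m|^5)$.

The endpoint $\frac{\Delta-2}{\Delta}$ corresponds to $x=1/d$. For small $\eps>0$ we rescale by setting
\[
x=\frac{1+\eps\zeta}{d},\qquad y_T(\zeta)=\sqrt{\kappa/\eps}\;m_T(x),\qquad\kappa=\frac{1-d^{-2}}{3}.
\]
Suppose that the root has $d$ subtrees, with rescaled values $y_1,\dots,y_d$. Uniformly for bounded $\zeta$ and $y_j$, we then have
\begin{equation}\label{eq:avg}
y_T=\frac1d\sum_{j=1}^dy_j+O(\eps).
\end{equation}
If the subtrees are identical, with value $y$, then $y_T=f_{\eps,\zeta}(y)$ for an odd rational function satisfying
\begin{equation}\label{eq:euler}
f_{\eps,\zeta}(y)=y+\eps(\zeta y-y^3)+O(\eps^2).
\end{equation}
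Let $\Phi^\zeta_t(y)$ denote the solution at time $t$ of the equation $y'=\zeta y-y^3$ with initial value $y$, for as long as it exists.

\subsection{Attainable functions}

Fix $\zeta_0=-\delta+i\phi$ with
\begin{equation}\label{eq:bad}
\delta\ne0,\qquad\phi\ne0,\qquad|\phi|>\sqrt3\,\delta.
\end{equation}
Here $\delta$ may be negative. A germ $g$ of a holomorphic function at $\zeta_0$ is \emph{attainable} if there are trees $T_\eps$, one for each small $\eps$, such that $y_{T_\eps}\to g$ uniformly on some neighborhood of $\zeta_0$ as $\eps\to0$. Let $\cK$ be the set of attainable germs.

\begin{lemma}\label{lem:attain}
\begin{enumerate}[(a)]
\item $\cK$ is convex, satisfies $\cK=-\cK$, and contains all real constants.
\item If $g\in\cK$, $t\ge0$ and $\Phi_t^{\zeta_0}(g(\zeta_0))$ exists, then the germ $\zeta\mapsto\Phi^\zeta_t(g(\zeta))$ lies in $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
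Reversing all pins changes the sign of $y_T$. For convexity, let $T_\eps$ and $T'_\eps$ be trees whose rescaled values are uniformly bounded near $\zeta_0$, and let $\lambda\in[0,1]$, possibly depending on $\eps$. Take the complete $d$-ary tree of depth $k=\lceil\log(1/\eps)\rceil$. Replace $\lfloor\lambda d^k\rfloor$ of its leaves by copies of $T_\eps$, and the others by copies of $T'_\eps$. Applying eq.~\eqref{eq:avg} level by level shows that the value at the root is
\[
\lambda y_{T_\eps}+(1-\lambda)y_{T'_\eps}+O(k\eps+d^{-k}),
\]
and the error term tends to zero.

A single unpinned vertex gives the constant $0$. Given $c>0$, choose $k=O(\log(1/\eps))$ so that $c_\eps:=\sqrt{\kappa/\eps}\,d^{-k}$ lies in $[c,dc)$. A path with $k$ edges whose far end is pinned to $+$ has magnetization $x^k$, so its rescaled value is $c_\eps(1+\eps\zeta)^k=c_\eps+o(1)$. Averaging it with $0$, using $\lambda=c/c_\eps$, gives the constant $c$. This proves~(a).

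For~(b), start from trees that attain $g$, and repeat $\lfloor t/\eps\rfloor$ times the operation of joining $d$ copies of the current tree to a new root. By eq.~\eqref{eq:euler}, this is Euler's method with step $\eps$ and local error $O(\eps^2)$. For $\zeta$ in a small disk around $\zeta_0$, the solution started at $g(\zeta)$ exists and is uniformly bounded on $[0,t]$. So the method converges uniformly on that disk.
\end{proof}

\begin{lemma}\label{lem:onto}
For every $z\in\C$, at least two different germs in $\cK$ take the value $z$ at $\zeta_0$.
\end{lemma}

\begin{proof}
Let $J=\{g(\zeta_0):g\in\cK\}$ and $a=\sup_{y\in J}\Im y$. The set $J$ is convex and symmetric and contains $\R$, so it contains the strip $|\Im y|<a$. Suppose that $a<\infty$. At $y=s+ia$ with $s\in\R$, we have
\[
\Im(\zeta_0y-y^3)=\phi s-3as^2-\delta a+a^3.
\]
If $a=0$, this is positive for a suitable $s$, since $\phi\ne0$. If $a>0$, its maximum over $s$ is $(a^4-\delta a^2+\phi^2/12)/a$. This is again positive, because either $\delta<0$ or $\delta^2<\phi^2/3$.

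Thus the flow takes some point $s+ia$ strictly above height $a$ in a short time. It does the same to all nearby points, and some of these lie in $J$. This contradicts Lemma~\ref{lem:attain}(b). Hence $a=\infty$ and $J=\C$.

Next, $\Phi_t^\zeta(c)/c\to e^{t\zeta}$ locally uniformly in $\zeta$ as $c\to0$. So for small $c>0$, the three attainable germs $\zeta\mapsto\Phi^\zeta_t(c)$, $t=0,1,2$, are linearly independent. Some non-trivial real linear combination $g_0$ of them vanishes at $\zeta_0$. After scaling its coefficients to have absolute sum $1$, we have $g_0\in\cK$. Choose $g\in\cK$ with $g(\zeta_0)=2z$. Then $(g+g_0)/2$ and $(g-g_0)/2$ are the required germs.
\end{proof}

\subsection{From attainable functions to zeros}

\begin{proposition}\label{prop:zeros}
If $\zeta_0$ satisfies~\eqref{eq:bad}, there are $\zeta_\eps\to\zeta_0$, as $\eps\downarrow0$, such that every neighborhood of $x=(1+\eps\zeta_\eps)/d$ contains a zero of the partition function of a pinned tree.
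\end{proposition}

\begin{proof}
We first find a repelling fixed point $p_\eps(\zeta)$ of $f_{\eps,\zeta}$, holomorphic for $\zeta$ in a fixed neighborhood of $\zeta_0$ and converging uniformly to a limit $p(\zeta)$. If $\Re\zeta_0>0$, take $p_\eps=p=0$, with multiplier $1+\eps\zeta$. If $\Re\zeta_0<0$, note that
\[
\frac{f_{\eps,\zeta}(y)-y}{\eps y}=\zeta-y^2+O(\eps).
\]
The implicit function theorem gives a fixed point $p_\eps(\zeta)=\sqrt\zeta+O(\eps)$, for a fixed branch $p$ of the square root, with multiplier $1-2\eps\zeta+O(\eps^2)$. In both cases the multiplier has modulus greater than $1$ for small $\eps$.

By Lemma~\ref{lem:onto}, there is $g\in\cK$ with $g(\zeta_0)=p(\zeta_0)$ and $g\not\equiv p$. Let $T_\eps$ attain $g$. By Hurwitz's theorem, for small $\eps$ the function $y_{T_\eps}-p_\eps$ is not identically zero and has a zero $\zeta_\eps$, with $\zeta_\eps\to\zeta_0$.

Fix such an $\eps$. Let $\lambda$ be the multiplier at $\zeta_\eps$, and let $A(\zeta-\zeta_\eps)^j$, with $A\neq0$ and $j\ge1$, be the leading term of $y_{T_\eps}-p_\eps$ there. Each iterate $y_n(\zeta):=f^{\,n}_{\eps,\zeta}(y_{T_\eps}(\zeta))$ is the rescaled magnetization of a tree, and $y_n-p_\eps$ has leading term $A\lambda^n(\zeta-\zeta_\eps)^j$. So the values $y_n(\zeta_\eps)$ are constant while the $j$th derivatives at $\zeta_\eps$ tend to infinity. The family $(y_n)$ is therefore not normal on any neighborhood of $\zeta_\eps$.

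By Montel's theorem, every such neighborhood contains a point at which the magnetization of one of these trees $T$ equals $1$, $-1$ or $\infty$. At that point one of $Z_T^-$, $Z_T^+$ and $Z_T$ vanishes, and each of these is the partition function of a pinned tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}(b)]
Put $F_r(z)=\dist(b+\omega rz,\Zpin)/r$. Lemma~\ref{lem:wedge} gives $\liminf_{r\downarrow0}F_r(z)\ge\dist(z,\Gamma)$. Each $F_r$ is $1$-Lipschitz, so for the reverse inequality it suffices to show that $F_r(z)\to0$ for $z$ in a dense subset of $\Gamma$.

Let $z$ satisfy $|\arg z|>\pi/3$ and lie on neither coordinate axis. Then $\zeta_0=-z$ satisfies~\eqref{eq:bad}. At $b=\frac{\Delta-2}{\Delta}$, the map $\beta\mapsto dx-1$ vanishes and has a negative derivative $-c$. Proposition~\ref{prop:zeros} with $\eps=cr$ thus gives zeros of pinned trees within distance $o(r)$ of $b+rz$.

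For the other endpoint, reverse all spins and pins on one side of the bipartition of a tree $T$. This yields a pinned tree $T'$ with $Z_T(\beta)=\beta^{|E(T)|}Z_{T'}(1/\beta)$. The conformal map $\beta\mapsto1/\beta$ preserves $B$ and exchanges its endpoints, so the same conclusion holds there.
\end{proof}

\begin{remark}
If each edge may have its own weight with $|x_e|\le r$, the largest zero-free radius is known exactly in both settings. Without pinning it is $1/d$, by the proof of Theorem~\ref{thm:main}. With pinning it is $\tan\frac\pi{4d}$, the radius of Ref.~\citenum{GGH}.

Indeed, for $\gamma=\frac\pi{2d}$, condition~\eqref{eq:lens} becomes $\cos\phi\ge\cosh\ell\cos\gamma$, that is, $|x|\le\tan\frac\pi{4d}$, and the proof of Theorem~\ref{thm:pin}(a) works edge by edge. For larger $r<1$, start from a pinned vertex, with $|m|=t_0=1$. Given a tree with $|m|=t_n$, join $d$ copies of it to a new root by edges with $x_em=irt_n$. As long as $d\arctan(rt_n)<\pi/2$, eq.~\eqref{eq:mag} gives $t_{n+1}=\tan(d\arctan(rt_n))$. The ratio $t_{n+1}/t_n$ increases with $t_n$, so it is at least $t_1>1$. Eventually, then, $d\arctan(rt_n)\ge\pi/2$. Reducing $|x_e|$ on the last level until equality holds makes the partition function vanish.
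\end{remark}

\appendix
\section{Zeros accumulate at the ends of the interval}\label{app:endpoints}

We prove Theorem~\ref{thm:main}(b). The following lower bound is an instance of the loop series of Chertkov and Chernyak~\cite{CC}, whose terms were shown to be non-negative in this setting by Sudderth, Wainwright and Willsky~\cite{SWW}.

\begin{lemma}\label{lem:bethe}
For each real $x\in(1/d,1)$ there is $a>1$ such that $\cE_G(x)\ge a^{|V|}$ for every $\Delta$-regular graph $G$.
\end{lemma}

\begin{proof}
For $t\in\R$ and $\sigma=\pm1$, put
\[
\chi_0(\sigma)=\cos t+\sigma\sqrt x\sin t,\qquad\chi_1(\sigma)=-\sin t+\sigma\sqrt x\cos t.
\]
Then $1+x\sigma\sigma'=\chi_0(\sigma)\chi_0(\sigma')+\chi_1(\sigma)\chi_1(\sigma')$. Expanding the product over edges gives
\[
\cE_G(x)=\sum_{F\subseteq E}\ \prod_{v\in V}a_{\deg_Fv}(t),\qquad a_k(t):=\frac12\sum_{\sigma=\pm1}\chi_0(\sigma)^{\Delta-k}\chi_1(\sigma)^k.
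\]
We have $a_0(0)=1$, $a_0'=\Delta a_1$, $a_1(0)=0$ and $a_1'(0)=dx-1>0$. Let $t_1=\arctan\sqrt x$. On $(0,t_1]$ we have $\chi_0(1)>\chi_0(-1)>0$ and $\chi_1(1)\ge0>\chi_1(-1)$, with $\chi_1(1)=0$ only at $t_1$. So $a_1(t_1)<0$.

Let $t$ be the first zero of $a_1$ in $(0,t_1)$. Then $a_0(t)>1$. Put $p_\pm=\frac12\chi_0(\pm1)^\Delta$ and $q_\pm=|\chi_1(\pm1)|/\chi_0(\pm1)$. The equation $a_1(t)=0$ says that $p_+q_+=p_-q_-$. Since $p_+>p_-$, we get $q_->q_+$, and hence
\[
(-1)^ka_k(t)=p_-q_-\bigl(q_-^{k-1}+(-1)^kq_+^{k-1}\bigr)\ge0\qquad(k\ge1).
\]
The degrees of $F$ have even sum, so every term of the expansion is non-negative. The term $F=\emptyset$ equals $a_0(t)^{|V|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G_n=(V_n,E_n)$ be simple bipartite $\Delta$-regular graphs with girth tending to infinity; for example, take bipartite double covers of the graphs of Erd\H{o}s and Sachs~\cite{ES}. Each $\cE_{G_n}(x)$ is an even polynomial, so it suffices to show that the zeros of these polynomials accumulate at $x=1/d$.

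Suppose they do not. By part~(a), the $\cE_{G_n}$ then have no zeros on the simply connected union $U$ of the disk $|x|<1/d$ and a small open disk around $1/d$. The functions $f_n=|V_n|^{-1}\log\cE_{G_n}$, with $f_n(0)=0$, are holomorphic on $U$ and satisfy $\Re f_n(x)\le\frac\Delta2\log(1+|x|)$. They therefore form a locally bounded family. The Taylor coefficients of $f_n$ at $0$ vanish up to any order below the girth, so $f_n\to0$ throughout $U$. This contradicts Lemma~\ref{lem:bethe} at a real point of $U$ just above $1/d$.
\end{proof}

\end{document}
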